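\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bn{\mathbf{n}}
\def\bW{\mathbf{W}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\LE}{LE}

\begin{document}

\title{Strong construction of Markov chains beyond explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to explosion, a Markov chain is built from independent lists of successors and holding times, one list for each state. We determine when these lists also fix its continuation after explosion. For an arbitrary irreducible, stable and conservative $Q$-matrix, we continue the minimal process by a Poisson process of excursions from a boundary state. An excursion may begin with a jump or come down from infinity. We prove that the excursion process is a function of the lists and of the jumps from the boundary if and only if the range of the dual chain almost surely has infinite capacity. The same condition is necessary and sufficient for approximating Doob processes, driven by common lists, to converge in probability.

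The condition holds for every birth-death process. All of these processes can therefore be built from one noise in such a way that convergence of resolvents implies convergence in probability in the Skorohod topology. It also follows that random interlacements on $\bZ^d$, $d\geq3$, and on every transient transitive graph, are determined by the sequences of exits from the vertices. For biased walks on regular trees this property has a sharp threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous-time Markov chain with finite jump rates has a very concrete description up to its explosion time. Each state carries a list of independent instructions, called its \emph{stack}. The $i$-th instruction says how long to stay at the $i$-th visit and where to go next. Obeying the stacks produces the minimal $Q$-process. After explosion this recipe breaks down, because a chain that comes down from infinity has no first instruction to obey.

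The continuations have therefore been constructed by other means. For birth-death processes, Feller \cite{F59} and Yang (see \cite[Chapter~7]{WY92}) found all the resolvents. They are indexed by triples $(\gamma,\beta,\nu)$, which describe killing, reflection and jumps at $\infty$; see \cite{L23}. Wang obtained the same processes as limits of \emph{Doob processes}, which are restarted from a fixed distribution after each explosion. Li \cite{L24b} proved that Wang's approximation, and the approximation obtained by varying the triple, converge weakly in the Skorohod topology when the limit is a Feller process, and raised the question of an explicit Skorohod representation. In \cite{L24a} Li represented birth-death processes as time changes of Feller's Brownian motions. For a general $Q$-matrix, It\^o's synthesis \cite{I72} builds a continuation from a Poisson process of excursions.

These constructions either produce a law, or start from an object that already contains the behavior at the boundary. They do not tell us whether the continued chain contains any randomness besides its stacks. A jump from the boundary to a state is plainly a new random choice, and has to be supplied. The issue is whether coming down from infinity involves a further choice, which cannot be seen at any state. This is the distinction between weak and strong solutions. As Tanaka's equation shows, it is not settled by weak convergence of approximations.

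The purpose of this paper is to answer this question for an arbitrary irreducible, stable and conservative $Q$-matrix and an arbitrary excursion law from one boundary state. No symmetry and no assumption on the Martin boundaries is needed. The excursions that come down from infinity define a capacity, namely the rate at which they hit a set. Run backwards, they define a dual chain $Y$. Our main result, Theorem~\ref{THM51}, states that the following are equivalent.
\begin{itemize}
\item The range of $Y$ almost surely has infinite capacity.
\item The excursion process is a measurable function of its stacks and of its jumps from the boundary.
\item Approximating Doob processes driven by the same stacks converge in probability.
\end{itemize}
The first condition says that every excursion coming down from infinity is crossed, on its way down, by infinitely many others from any given interval of local time.

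For birth-death processes the condition always holds, including in the pathological case $|\nu|=\infty$. We obtain one probability space carrying all of them, on which convergence of resolvents implies convergence in probability in the Skorohod topology (Corollary~\ref{COR63}). This strengthens the weak convergence in \cite[Theorems~5.7 and~6.1]{L24b}. Our coupling is not Wang's, which is cut out of the path of the limit process. For a reversible chain the excursion process of the symmetrizing measure is the random interlacement process of Sznitman \cite{S10} and Teixeira \cite{T09}. We find that it is determined by its stacks on every transient transitive graph, and that for the $\lambda$-biased walk on a regular tree this is true exactly when $\lambda\leq1$ (Corollary~\ref{COR64}).

Let us describe the closest earlier work. Stacks and their abelian property are due to Diaconis and Fulton \cite{DF91}, and they underlie Wilson's algorithm \cite{W96}. On a line, local times can be computed from site to site as a branching process. A\"id\'ekon, Hu and Shi \cite{AHS} express Brownian local times in this way through a white noise, which is a continuous analogue of the stacks. That method depends on the order of the line. Borb\'enyi, R\'ath and Rokob \cite{BRR} proved that interlacements on transitive graphs are a factor of i.i.d., using auxiliary randomness and soft local times. In our result the independent input is read off from the process itself. Interlacements were related to Kuznetsov measures in \cite{DD} and to spanning forests by Hutchcroft \cite{H18}.

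The main difficulty is to show that the randomness entering from far away can be forgotten. To do so, we cut trajectories at a distant but fixed scale and replace the lost ones by new Poisson particles. A similar balance of killing and restarting defines Bowen's finitary interlacements \cite{B19}. To first order the two operations cancel. What is left is the fluctuation of a Poisson variable whose mean is the mass of a tree in Wilson's forest. This step is in the spirit of the semigroup proofs of $L^1$ Poincar\'e inequalities; see \cite{P86}. We then show that the capacity condition forces this mass to be either negligible or very large, using an inequality of Lyons, Peres and Schramm \cite{LPS}.

Chains that remember where they exploded, such as the reflected walk of Gwynne and Sung \cite{GS}, need more than one boundary state and are not treated here. Throughout, $\bN=\{0,1,\dots\}$, measures are row vectors, and $|\sigma|$ is the total mass of $\sigma$. A path and its range are denoted by the same letter.

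\section{Preliminaries of excursion processes}

\subsection{Minimal $Q$-process}

Let $Q=(q_{xy})$ be an irreducible conservative $Q$-matrix on a countably infinite set $I$, with $0<q_x:=-q_{xx}<\infty$. Its jump matrix is $P(x,y):=1_{\{x\neq y\}}q_{xy}/q_x$, and $\bP_x$ is the law of the jump chain from $x$. We assume that this chain is transient, as it must be if explosion is possible, and put $G:=\sum_{k\geq0}P^k$. For $V\subset I$, let $G_V$ be the Green matrix of the chain killed on leaving $V$. Holding times play no role until \S\ref{SEC6}.

\subsection{Excursion measures and capacity}

A \emph{path} is a sequence in $I$, indexed by $\bN$ or by $\bZ$, that visits each site finitely often. Doubly infinite paths are taken up to shifts of the index. Let $m$ be an \emph{excessive measure}, that is, $0<m(x)<\infty$ and $mP\leq m$. Its Riesz decomposition is
\[
m=\nu G+m^0,\qquad \nu:=m-mP,\qquad m^0P=m^0 .
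\]
By irreducibility, $m^0$ is zero or strictly positive. In the latter case the \emph{dual chain} $Y$, with laws $\bP^*_x$, has the stochastic and transient transition matrix $m^0(y)P(y,x)/m^0(x)$.

By Hunt's theorem \cite{H60} (see also \cite{DD,T09}) there is a unique $\sigma$-finite measure $\bn^0$ on doubly infinite paths with the following property. For finite $K$ and $x\in K$, the paths that first enter $K$ at $x$ have mass
\[
e_K(x):=m^0(x)\,\bP^*_x(Y_i\notin K\text{ for all }i\geq1).
\]
Given this event, the future has law $\bP_x$, and the past is an independent copy of $Y$ conditioned not to return to $K$. The $\bn^0$-integral of the number of visits to $x$ is $m^0(x)$, so $e_KG=m^0$ on $K$. If $m^0=0$, we put $\bn^0:=0$ and $e_K:=0$.

The \emph{excursion measure} of $m$ is $\bn:=\sum_x\nu(x)\bP_x+\bn^0$. An \emph{excursion process} of $m$ is a Poisson process $\omega$ of pairs $(t,w)$, $t>0$, with intensity $dt\otimes\bn$. We call $t$ the \emph{label} of $w$. It will be the local time at the boundary.

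The \emph{capacity} of $B\subset I$ is $\capa(B):=\bn^0(w\text{ hits }B)$. It is subadditive, finite on finite sets, and continuous along increasing sequences of sets. Our condition on $m$ is
\begin{equation}\label{eq:C}\tag{C}
m^0=0,\qquad\text{or}\qquad \bP^*_x\bigl(\capa(\{Y_0,Y_1,\dots\})=\infty\bigr)=1\quad\text{for all }x\in I.
\end{equation}

\subsection{Stacks}

The \emph{stacks} are independent variables $S=(\xi^x_i)_{x\in I,\,i\geq1}$, where $\xi^x_i$ has law $P(x,\cdot)$. A particle at $x$ moves by using the first unused instruction $\xi^x_i$ and jumping to that site. We shall also allow sites that absorb particles, and instructions that remove them. Two standard facts are used repeatedly.
\begin{itemize}
\item[(S1)] Suppose that particles are moved, and stopped, by a rule that depends only on the instructions already used and on independent randomness. Then the unused instructions form a copy of $S$, independent of all that has been observed. In particular, particles that are run one after another follow independent Markov chains.
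\item[(S2)] Suppose that finitely many particles move in a finite set until all are absorbed or removed. The number of instructions used at each site, and the number of particles absorbed at each site, do not depend on the order of the moves. This is the abelian property \cite{DF91}; see also \cite[\S4]{BL16}.
\end{itemize}
By (S2), these numbers can only increase if we add particles or enlarge the set in which they may move.

Given an excursion process $\omega$, order the visits to $x$ by label, and within one path by time. Let $S(\omega)$ record the site that follows the $i$-th visit to $x$, for all $x$ and $i$. Let $J(\omega)$ be the set of pairs $(t,w_0)$ coming from the paths that have a starting point $w_0$. These are the jumps from the boundary. By the Markov property at the first entrances into a finite set, $S(\omega)$ has the law of $S$ and is independent of $J(\omega)$.

\subsection{Strong realizations and Doob approximations}

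\begin{definition}
The excessive measure $m$ is called \emph{strong} if $\omega$ is almost surely equal to a measurable function of $(S(\omega),J(\omega))$.
\end{definition}

To place different processes on one space, let $\Xi$ be a Poisson process on $(0,\infty)\times I\times(0,\infty)$, independent of $S$, with intensity $dt\,dr$ over each site. For a measure $\sigma$ on $I$, put
\[
J_\sigma:=\{(t,y):(t,y,r)\in\Xi\text{ for some }r\leq\sigma(y)\}.
\]
A \emph{realization} of $m$ is an excursion process of $m$, possibly on an enlarged probability space, with $S(\omega)=S$ and $J(\omega)=J_\nu$. If $m$ is strong, its realization is a function of $(S,J_\nu)$ and is almost surely unique.

For a finite measure $\sigma\neq0$, the measure $\sigma G$ is strong. Its realization $\omega^\sigma$ is obtained by releasing a particle at each point of $J_\sigma$, in the order of the labels. This is the Doob process with return distribution $\sigma/|\sigma|$. We call $(\sigma_k)$ an \emph{approximating sequence} for $m$ if the $\sigma_k$ are finite, and $\sigma_k\to\nu$ and $\sigma_kG\to m$ pointwise. For finite sets $K_k\uparrow I$, an example is
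\begin{equation}\label{eq:21}
\sigma_k:=\nu|_{K_k}+e_{K_k}.
\end{equation}

We need one auxiliary approximation on a finite set $V$. Put
\[
\theta_V(y):=\sum_{x\notin V}m^0(x)P(x,y),\qquad y\in V.
\]
Invariance of $m^0$ gives $\theta_VG_V=m^0$ on $V$. In the \emph{$V$-system}, particles are released at the points of $J_\nu$ with site in $V$, and at the points of an independent Poisson process with intensity $dt\otimes\theta_V$. They run on $S$ in the order of their labels, and are removed on leaving $V$. The mean number of visits to $x\in V$ per unit of label is $\nu G_V(x)+m^0(x)\leq m(x)$.

\section{Convergence of traces}

Let $K$ be finite. The \emph{$K$-trace} of a path that hits $K$ records its successive visits to $K$, the site following each of them, and whether the path begins with a jump from the boundary into $K$. In a $V$-system, only the points of $J_\nu$ count as such jumps. Let $\cT^K_u(\omega)$ be the ordered list of the $K$-traces of the paths with label at most $u$. It takes values in a countable set. The lists for all finite $K$ and all rational $u$ determine $\omega$.

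\begin{lemma}\label{LM31}
Let $\omega$ be an excursion process of $m$. Suppose that either
\begin{itemize}
\item[(i)] $\omega_k$ is a realization of $m_k$, where $m_k\to m$ and $\nu_k:=m_k-m_kP\to\nu$ pointwise; or
\item[(ii)] $\omega_k$ is the $V_k$-system, where $V_k\uparrow I$.
\end{itemize}
Then the following hold for every finite $K$ and every $u>0$.
\begin{itemize}
\item[(1)] The law of the labelled $K$-traces of $\omega_k$ with label at most $u$ converges in total variation to the corresponding law for $\omega$.
\item[(2)] For every measurable function $\Psi$ with values in the set of lists,
\[
\bP\bigl(\cT^K_u(\omega_k)=\Psi(S,J_\nu)\bigr)\longrightarrow\bP\bigl(\cT^K_u(\omega)=\Psi(S(\omega),J(\omega))\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The labelled traces form Poisson processes, so it suffices to prove that their intensities converge in total variation. The intensity $e$ of first entrances into $K$ solves $eG=m$ on $K$. The matrix $G|_{K\times K}$ is invertible, being the Green matrix of the chain watched on $K$. The entrance intensities of $\omega_k$ solve the same equation with $m_k$ in place of $m$ in case (i), and with $G_{V_k}$ and $\nu G_{V_k}+m^0$ in case (ii). Hence they converge to $e$. The part due to jumps from the boundary converges to $\nu|_K$. After its entrance a path follows the $P$-chain. In case (ii) it may be removed before its last visit to $K$, but the probability of this tends to zero.

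(2) Given $\varepsilon>0$, we can change $\Psi$ on an event of probability at most $\varepsilon$ so that it depends only on the first $r$ instructions at the sites of a finite set $K'\supset K$, and on the jumps into $K'$ with label at most some $u'\geq u$. This error does not depend on $k$. Increase $u'$ so that, with probability at least $1-\varepsilon$, the process $\omega$ visits every site of $K'$ at least $r$ times up to label $u'$. On that event both the list and the modified function are determined by the labelled $K'$-traces up to $u'$. In case (i), $J_{\nu_k}$ and $J_\nu$ agree on $(0,u']\times K'$ with probability tending to one. Now apply (1) to $K'$ and $u'$, and let $\varepsilon\to0$.
\end{proof}

\section{Stability of the number of absorbed particles}

This section contains the main estimate. Under \eqref{eq:C}, the number of particles that arrive at a given site from far away is almost a function of finitely many stacks, and this function does not depend on how far away they start.

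\subsection{The mass of a tree in Wilson's forest}

Let $R$ be a substochastic matrix on a finite set $V$, with $G_R:=\sum_kR^k$ finite, and let $o\in V$ satisfy $R(o,\cdot)=0$. Consider stacks with law $R$, in which the missing mass means removal. Let $\Pi$ be the set of sites from which a single particle, run alone on these stacks, reaches $o$. We use three known facts, in which $\LE$ denotes chronological loop erasure.
\begin{itemize}
\item[(W1)] The loop erasures of the paths of single particles form a forest, and $\Pi$ is the tree containing $o$. For any ordering of the sites, this forest has the law of the one obtained by running an independent chain from each site in turn, until it dies or hits the part already built, and adding its loop erasure \cite{W96}.
\item[(W2)] For a chain from $x$ conditioned to end at $o$, erasing loops forwards and erasing them backwards give paths with the same law \cite[Lemma~7.2.1]{L91}. Indeed, in both cases the weight of a self-avoiding path is the product of its transition probabilities times the determinant of $G_R$ restricted to it.
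\item[(W3)] If $w$ and $v$ are independent transient Markov chains with the same transition probabilities and arbitrary initial states, then
\[
\bP(\LE(w)\cap v\neq\emptyset)\geq2^{-8}\,\bP(w\cap v\neq\emptyset)
\]
\cite[Lemma~1.2]{LPS}. This includes chains that die: continue a dead chain along one of $N$ disjoint new rays, chosen uniformly, and let $N\to\infty$.
\end{itemize}

Fix a measure $\rho$ on $V$, and let $\bW$ be the law of the $R$-chain with initial measure $\rho$. Define
\begin{gather*}
Z:=\rho(\Pi),\qquad H:=\bE Z=\bW(w\text{ ends at }o),\\
c(B):=\bW(w\text{ hits }B),\qquad b(C):=\bW(w\text{ ends at }o,\ c(w)<C).
\end{gather*}
With $f:=\rho G_R$, decomposition at the last visit to $B$ gives
\begin{equation}\label{eq:41}
c(B)=\sum_{y\in B}f(y)\,\bP^R_y(\text{no return to }B).
\end{equation}

\begin{lemma}\label{LM41}
For all $s,\delta,C>0$,
\[
\bE\bigl[Ze^{-sZ}\bigr]\leq\delta H+b(C)+\frac{2^8H}{s\delta C}.
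\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:42}
\bE Z^2\geq2^{-8}\int_{\{w\text{ ends at }o\}}c(w)\,\bW(dw).
\end{equation}
By (W1), $\bE Z^2$ is the $\bW\otimes\bW$-measure of the pairs $(w,v)$ such that $w$ ends at $o$ and $v$ hits $\LE(w)$. By (W2), we may erase the loops of $w$ backwards. Under $\bW$, given its last site, the reversed path is the Markov chain on $\{f>0\}$ that steps from $y$ to $x$ with probability $f(x)R(x,y)/f(y)$, and dies at $y$ with probability $\rho(y)/f(y)$. These probabilities do not depend on the last site. We may thus apply (W3) to the reversals of $w$ and $v$. Integration over the last site of $v$ yields \eqref{eq:42}.

Next, take an independent Poisson set of sites with intensity $s\rho$. Let $D$ be the union of their paths in the forest, and let $E$ be the event $o\notin D$. Since $\bP(E\mid\Pi)=e^{-sZ}$, the function $\ell(s):=\bE[Ze^{-sZ}]$ satisfies
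\[
\ell(s)=\bE[Z;E],\qquad-\ell'(s)=\bE[Z^2;E].
\]
On $E$, and given $D$, (W1) shows that $\Pi$ is the tree of $o$ for the chain restricted to $V\setminus D$. Write $\bW_D$, $f_D$ and $c_D$ for the objects of this chain with initial measure $\rho|_{V\setminus D}$, and put $B_D:=\{y:f_D(y)<\delta f(y)\}$. Decomposing at the last visit to $B_D$, we find
\[
\bW_D(w\text{ hits }B_D\text{ and ends at }o)\leq\delta H .
\]
If $w$ avoids $B_D$, then $c_D(w)\geq\delta c(w)$ by \eqref{eq:41}, because extra killing makes a return less likely. Hence \eqref{eq:42}, applied to the restricted chain, gives
\[
\bE[Z^2\mid D]\geq2^{-8}\delta C\bigl(\bE[Z\mid D]-\delta H-b(C)\bigr)\quad\text{on }E.
\]
Therefore $-\ell'\geq2^{-8}\delta C(\ell-\delta H-b(C))$. Integrate this over $[0,s]$, and use that $\ell$ is nonnegative and decreasing with $\ell(0)=H$.
\end{proof}

\subsection{Cutting and replacing trajectories}

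Fix a finite set $A$, a site $o\in A$ and $u>0$. For finite $V\supset A$, release a Poisson configuration of particles with intensity $u\theta_V$, independent of $S$. They run on $S$, are absorbed on $A$, and are removed on leaving $V$. Let $N^V$ be the number absorbed at $o$.

\begin{theorem}\label{THM42}
Assume \eqref{eq:C}. For every $\varepsilon>0$ there are a finite set $V_0\supset A$ and a measurable function $\Psi$ of the stacks at the sites of $V_0\setminus A$ such that
\[
\bE\bigl|N^V-\Psi(S)\bigr|\leq\varepsilon\qquad\text{for all finite }V\supset V_0 .
\]
\end{theorem}

\begin{proof}
We may assume $m^0\neq0$.

\emph{Step 1: the absorbed chain.} Put
\[
R(x,y):=1_{\{x\notin A\}}P(x,y),\qquad g(x):=m^0(x)\,\bP^*_x(Y_i\notin A\text{ for all }i\geq1).
\]
The Markov property of $Y$ gives $gR=g$. Let $\theta'_V(y):=\sum_{x\notin V}g(x)R(x,y)$ for $y\in V$, so that $\theta'_V\leq\theta_V$. Particles with intensity $u\theta'_V$ have mean occupation $ug$ on $V$. In particular, on average $ug(o)$ of them are absorbed at $o$. As in Lemma~\ref{LM31}, $\bE N^V\to ue_A(o)=ug(o)$ as $V\uparrow I$. So, by monotonicity, thinning the intensity from $u\theta_V$ to $u\theta'_V$ changes $N^V$ by an amount that tends to zero in $L^1$. Call the remaining particles \emph{outer}, and let $N_0$ be the number of them absorbed at $o$. It suffices to treat $N_0$, and we may assume $h:=ug(o)>0$.

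Let $\hat\bP_y$ be the law of $Y$ conditioned to avoid $A$ at positive times. This is the chain on $\{g>0\}$ that steps from $y$ to $x$ with probability $g(x)R(x,y)/g(y)$. The occupation measure of the $\bn^0$-paths stopped on $A$ is $g$. So, for finite $B$, decomposition at the last visit gives
\begin{equation}\label{eq:43}
\begin{aligned}
\capa_A(B)&:=\sum_{y\in B}g(y)\,\bP^R_y(\text{no return to }B)\\
&=\bn^0(w\text{ stopped on }A\text{ hits }B)\geq\capa(B)-\capa(A).
\end{aligned}
\end{equation}
By \eqref{eq:C}, $\capa_A(\{Y_0,\dots,Y_n\})\to\infty$, $\hat\bP_o$-almost surely.

\emph{Step 2: where to cut.} Fix $M\geq1$ and finite sets $K_j\uparrow I$. On $\{g>0\}$ define
\[
a(y):=1_{K_j}(y)\,\hat\bP_y(Y_i\notin K_j\text{ for all }i\geq1),\qquad\kappa(y):=\frac{Ma(y)}{1+Ma(y)},
\]
and put $\kappa:=0$ elsewhere. We suppress the dependence on $j$. Note that $\kappa\to0$ pointwise as $j\to\infty$. For $t\in(0,1]$, mark each time $i\geq1$ independently with probability $t\kappa(Y_i)$, and let $\tau_t$ be the first marked time. The expectation of $\sum_{i\geq1}a(Y_i)$ is the probability that $Y$ has a last visit to $K_j$ at a positive time. Together with thinning of the first mark, this shows
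\begin{equation}\label{eq:44}
t\,\hat\bP_y(\tau_1<\infty)\leq\hat\bP_y(\tau_t<\infty)\leq tM .
\end{equation}
Let $F_j$ be the event that $Y$ visits $K_j$ at a positive time. Decompose at the last visit, and use $(1-\kappa)a=\kappa/M$. This gives
\[
\hat\bP_y(F_j,\ \tau_1=\infty)=\sum_{i\geq1}\hat\bE_y\bigl[(1-\kappa(Y_i))a(Y_i);\ \tau_1\geq i\bigr]=\frac1M\hat\bP_y(\tau_1<\infty).
\]
Thus $\hat\bP_y(\tau_1<\infty)=\frac{M}{M+1}\hat\bP_y(F_j)$, which tends to $\frac M{M+1}$.

Choose finite sets $V_j\supset K_j\cup A$ such that, from every $y\in K_j$ with $g(y)>0$, the chain leaves $V_j$ before its last visit to $K_j$ with $\hat\bP_y$-probability at most $1/j$. From now on, $V$ denotes an arbitrary finite set containing $V_j$, chosen for each $j$. Put
\[
p_t(y):=\hat\bP_y(\tau_t<\infty,\ Y_i\in V\text{ for all }i<\tau_t).
\]
For every $y$ with $g(y)>0$, we have shown that, as $j\to\infty$,
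\begin{equation}\label{eq:45}
p_1(y)\to\frac M{M+1},\qquad\liminf p_t(y)\geq\frac t2 .
\end{equation}

\emph{Step 3: interpolation.} Attach independent uniform variables $U^x_i$ to the instructions. At level $t$, the instruction $\xi^x_i$ is \emph{cut} if $U^x_i\leq t\kappa(x)$. A particle that uses a cut instruction is removed. To compensate, add \emph{inner} particles, which form an independent Poisson configuration, increasing in $t$, with intensity $t\rho$, where
\[
\rho(y):=u\sum_x\kappa(x)g(x)R(x,y),\qquad y\in V.
\]
Let $N_t$ be the number of outer and inner particles absorbed at $o$ at level $t$. They move according to $R_t(x,y):=(1-t\kappa(x))R(x,y)$, restricted to $V$. Since
\[
ug=u\theta'_V+t\rho+ugR_t\quad\text{on }V,
\]
their mean occupation is $ug$ for every $t$. In particular $\bE N_t=h$.

Let $k_t(y)$ be the number of cut instructions that are used and point to $y\in V$. By (S1), the trajectories form a Poisson process, and each of them uses at most one cut instruction. Hence the $k_t(y)$ are independent Poisson variables, with means
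\[
\sum_xug(x)\,t\kappa(x)R(x,y)=t\rho(y).
\]
Let $\Pi_t$ be the set of sites from which one more particle, run on the unused instructions, would reach $o$. By (S1), $\Pi_t$ is independent of $k_t$, and it has the law of $\Pi$ in Lemma~\ref{LM41} for the matrix $R_t$.

We differentiate $\varphi(t):=\bE|N_t-N_0|$. The variable $N_0$ depends neither on the $U^x_i$ nor on the inner particles. By (S2), an additional inner particle at $y$ changes $|N_t-N_0|$ by
\[
\Delta_y=\chi\,1_{\Pi_t}(y),\qquad\chi:=|N_t+1-N_0|-|N_t-N_0|\in\{-1,1\},
\]
where $\chi$ does not depend on $y$. Again by (S2), restoring a cut instruction that was used and points to $y$ has the same effect. Restoring an unused one has no effect. Russo's formula for the cuts, and its Poisson analogue for the inner particles, therefore give
\[
\varphi'(t)=\bE\sum_{y\in V}\Bigl(\rho(y)-\frac{k_t(y)}t\Bigr)\Delta_y,\qquad0<t<1.
\]
To justify the formula for infinitely many $U^x_i$, first allow cuts only for $i\leq n$, and let $n\to\infty$ in its integrated form. Dominated convergence applies because the number of instructions used is at most the integrable number used when all particles are present and nothing is cut. For the same reason $\varphi$ is continuous on $[0,1]$.

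Put $Z_t:=t\rho(\Pi_t)$. Given $\Pi_t$, the variable $k_t(\Pi_t)$ is Poisson with mean $Z_t$. Since $\varphi(0)=0$, we conclude that
\begin{equation}\label{eq:46}
\bE|N_1-N_0|\leq\int_0^1\bE\bigl|k_t(\Pi_t)-Z_t\bigr|\,\frac{dt}t\leq\int_0^1\bE\min\bigl(2Z_t,\sqrt{Z_t}\bigr)\,\frac{dt}t .
\end{equation}

\emph{Step 4: the right side of \eqref{eq:46} tends to zero as $j\to\infty$.} Fix $t$, and use the notation of Lemma~\ref{LM41} for the matrix $R_t$ and the initial measure $t\rho$. A path $(w_0,\dots,w_n)$ in $V$ has weight
\[
t\rho(w_0)\prod_{i<n}R_t(w_i,w_{i+1})=ug(w_n)\,\hat\bP_{w_n}\bigl(Y_i=w_{n-i}\text{ for }i\leq n,\ \tau_t=n+1\bigr).
\]
Consequently $f=ugp_t$, and $H=\bE Z_t=hp_t(o)\leq h\min(1,tM)$ by \eqref{eq:44}. The chain $R_t$ has more killing than $R$. So \eqref{eq:41}, \eqref{eq:43} and \eqref{eq:45} give
\[
\liminf_{j\to\infty}c(B)\geq\frac{ut}2\capa_A(B)\qquad\text{for finite }B\subset\{g>0\}.
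\]
The formula for the weights also shows that, for every $n$,
\[
b(C)\leq h\,\hat\bP_o\bigl(\tau_t\leq n\ \text{ or }\ c(\{Y_0,\dots,Y_n\})<C\bigr).
\]
As $\kappa\to0$ pointwise, $\hat\bP_o(\tau_t\leq n)\to0$. Letting $j\to\infty$ and then $n\to\infty$, we obtain from Step~1 that $b(C)\to0$ for every $C$.

Lemma~\ref{LM41}, with $C\to\infty$ and then $\delta\to0$, now gives $\bE[Z_te^{-sZ_t}]\to0$ for every $s>0$. Since
\[
\min(2z,\sqrt z)\leq\sqrt s\,z+2e\,ze^{-sz},\qquad z\geq0,
\]
and $\bE Z_t\leq h$, it follows that $\bE\min(2Z_t,\sqrt{Z_t})\to0$. The integrand in \eqref{eq:46} is at most $2hM$. Hence $\bE|N_1-N_0|\to0$. The sets $V\supset V_j$ were arbitrary, so this convergence is uniform in $V$.

\emph{Step 5: conclusion.} Let $N^*$ be the number of particles absorbed at $o$ at level $1$ when only the inner particles in $V_j$ are released, and they are removed on leaving $V_j$. This variable does not depend on $V$ or on the outer particles. By (S2), $N^*\leq N_1$. By \eqref{eq:45} with $V=V_j$, $\bE N^*\to hM/(M+1)$, while $\bE N_1=h$. Therefore
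\[
\limsup_{j\to\infty}\ \sup_{V\supset V_j}\bE|N_0-N^*|\leq\frac h{M+1}.
\]
Put $\Psi(S):=\bE[N^*\mid S]$. Conditioning on $S$ and on the outer particles shows that $\bE|N_0-\Psi(S)|\leq\bE|N_0-N^*|$. It remains to choose $M$ large, and then $V_0:=V_j$ with $j$ large.
\end{proof}

\section{Criterion for strong construction}

We can now prove the main result.

\begin{theorem}\label{THM51}
For an excessive measure $m$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] Condition \eqref{eq:C} holds.
\item[(2)] The measure $m$ is strong.
\item[(3)] For some approximating sequence $(\sigma_k)$, the lists $\cT^K_u(\omega^{\sigma_k})$ converge in probability for every finite $K$ and every $u>0$.
\item[(4)] The convergence in {\rm(3)} holds for every approximating sequence.
\end{itemize}
Suppose that they hold, and let $\omega$ be the realization of $m$. If $\omega_k$ are realizations of excessive measures $m_k$ with $m_k\to m$ and $\nu_k\to\nu$ pointwise, then
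\begin{equation}\label{eq:51}
\lim_{k\to\infty}\bP\bigl(\cT^K_u(\omega_k)=\cT^K_u(\omega)\bigr)=1\qquad\text{for all finite }K\text{ and all }u>0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Equivalence of {\rm(2)}, {\rm(3)} and {\rm(4)}.} If $m$ is strong, then $\cT^K_u(\omega)$ is a function of $(S,J_\nu)$, and Lemma~\ref{LM31}(2) gives \eqref{eq:51}. This implies (4), and hence (3).

Assume (3). The information in $\Xi$ that is not in $J_\nu$ consists, at each site $y$, of the last coordinates of the points below $\nu(y)$ and of the points above $\nu(y)$. These data are independent for different sites, and independent of $(S,J_\nu)$. Since $\sigma_k\to\nu$, resampling them at finitely many sites changes $\cT^K_u(\omega^{\sigma_k})$ with probability tending to zero. By Kolmogorov's zero-one law, the limit of these lists is a function of $(S,J_\nu)$. By Lemma~\ref{LM31}(2), $\cT^K_u(\omega)$ is the same function of $(S(\omega),J(\omega))$. This proves (2).

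\smallskip
\emph{Proof that {\rm(1)} implies {\rm(2)}.} Fix a finite set $A$, a number $u>0$, and finite sets $V_k\uparrow I$ containing $A$. For $s>0$ and $r\in\bN^A$, define $N_k(s,r)\in\bN^A$ as follows. Take the particles of the $V_k$-system with label at most $s$. Add one particle at $\xi^x_i$ for each $x\in A$ and $i\leq r(x)$. Run all of them with absorption on $A$ and removal outside $V_k$, and count those absorbed at each site of $A$.

We claim that $N_k(s,r)$ converges in probability to a function of $(S,J_\nu)$. Consider its coordinate at $o\in A$. The particles of $J_\nu$ that start outside a finite set $B$ contribute at most $s\sum_{y\notin B}\nu(y)G(y,o)$ in expectation. This is small for large $B$, uniformly in $k$, so we may discard them. Run first the finitely many remaining particles of $J_\nu$ and the added particles. The number of these absorbed at $o$, and the number of instructions they use at any given site, increase with $k$ and have bounded expectations. Thus they are eventually constant, and their limits are functions of $(S,J_\nu)$. By (S1), the unused stacks $S_k$ outside $A$ have the original law, and they are independent of the particles with intensity $s\theta_{V_k}$. By Theorem~\ref{THM42}, for all large $k$ the contribution of the latter particles is within $\varepsilon$ of $\Psi(S_k)$ in $L^1$. Since $\Psi$ involves finitely many sites, $\Psi(S_k)$ is eventually constant as well. As $\varepsilon$ is arbitrary, the claim follows.

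Next we recover the order of the visits to $A$ from these counts. Divide $(0,u]$ into $n$ equal cells, and run the $V_k$-system. Call a moment \emph{critical} if the moving particle has just arrived or been released in $A$, or if a particle that has visited $A$ has just been removed. Let $\Gamma$ be the event that
\begin{itemize}
\item there are at most $r_0$ visits to $A$ up to label $u$; and
\item at each critical moment, the particles with later labels in the current cell would all miss $A$ if they were run at that moment.
\end{itemize}
By (S1), the second requirement fails at a given critical moment with conditional probability at most $um(A)/n$. Therefore
\[
\bP(\Gamma^c)\leq\frac{um(A)}{r_0}+\frac{2r_0\,um(A)}n,
\]
which is less than $\varepsilon$ for suitable $r_0$ and $n$, uniformly in $k$.

On $\Gamma$, each cell contains the label of at most one path that hits $A$. Suppose that we know the visits to $A$ up to some stage. Let $r$ count them, and let $s$ be the right endpoint of the current cell. Then $N_k(s,r)-r$ is the unit vector at the site of the next visit to $A$ in this cell, or zero if there is none. To see this, follow the actual run up to that visit, or to the end of the cell, and then run the remaining particles of the cell, which miss $A$. Regard a particle that uses an instruction $\xi^x_i$ with $x\in A$ as absorbed at $x$, and let the added particle at $\xi^x_i$ take its place. This is a complete run of the system defining $N_k(s,r)$, so (S2) applies.

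The sites following the visits are read from $S$, and the jumps into $A$ from $J_\nu$. Hence, on $\Gamma$, the list $\cT^A_u$ of the $V_k$-system is a fixed function of $S$, $J_\nu$ and finitely many of the integer vectors $N_k(s,r)$. By the claim, there is one function of $(S,J_\nu)$ that equals this list with probability at least $1-2\varepsilon$ for all large $k$. Lemma~\ref{LM31}(2) transfers this to $\cT^A_u(\omega)$. Since $\varepsilon$, $A$ and $u$ are arbitrary, $m$ is strong.

\smallskip
\emph{Proof that {\rm(2)} implies {\rm(1)}.} Suppose that $m$ is strong, and that \eqref{eq:C} fails at a site $o$. By considering $Y$ after its last visit to $o$, we find $0<C<\infty$ with
\[
p:=\bP^*_o\bigl(\capa(\{Y_0,Y_1,\dots\})\leq C\mid Y\text{ does not return to }o\bigr)>0 .
\]
Take the sequence \eqref{eq:21}, with $o\in K_k$. Let $\Pi\subset I$ be the set of sites from which a single particle, run alone on $S$, hits $o$. Put $Z_k:=e_{K_k}(\Pi)$.

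We first bound $Z_k$ from below. Consider the measure $e_{K_k}(dy)\,\bP(dS)$ restricted to $\{y\in\Pi\}$, and let $w$ be the path from $y$ to $o$. Then $w$ is distributed as the part of an $\bn^0$-path between its first entrance into $K_k$ and its first visit to $o$. So the event $\capa(w)\leq C$ has mass at least $2c_0$, where $c_0:=p\capa(\{o\})/2>0$. Given $w$, the stacks off $w$ are unchanged in law, and a particle can reach $o$ only by hitting $w$. Thus the conditional mean of $Z_k$ is at most
\[
\sum_ze_{K_k}(z)\,\bP_z(\text{hit }w)\leq\capa(w).
\]
Markov's inequality gives $\bE[Z_k;Z_k\leq2C]\geq c_0$. In particular,
\begin{equation}\label{eq:52}
\bE[Z_k\wedge2C]\geq c_0\qquad\text{for all }k.
\end{equation}

Divide $(0,1]$ into $n$ equal cells. Let $U$ be the union of those that contain the label of a path of $\omega$ hitting $o$. As $m$ is strong, $U$ is a function of $(S,J_\nu)$. Its expected length is at most $m(o)/n$. By \eqref{eq:51}, applied at the endpoints of the cells, the probability $\varepsilon_k$ that some path of $\omega^{\sigma_k}$ with label in $(0,1]\setminus U$ hits $o$ tends to zero.

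Given $(S,J_\nu)$, the points of $J_{\sigma_k}\setminus J_\nu$ form a Poisson process with intensity $dt\otimes e_{K_k}$. Let $Z_k(t)$ be defined like $Z_k$, from the stacks left by the particles of $\omega^{\sigma_k}$ with label less than $t$. Count the particles of $J_{\sigma_k}\setminus J_\nu$ that have label outside $U$ and hit $o$. In the filtration in which $(S,J_\nu)$ is known from the start, the compensator of this count at label $1$ is
\[
\Lambda_k:=\int_{(0,1]\setminus U}Z_k(t)\,dt .
\]
Stopping at the first such particle shows that $\bE[\Lambda_k;\text{ there is none}]\leq\varepsilon_k$. Hence $\Lambda_k\to0$ in probability. By (S1), $Z_k(t)$ has the law of $Z_k$ for each $t$. So \eqref{eq:52} yields
\[
c_0\leq\bE\int_0^1\bigl(Z_k(t)\wedge2C\bigr)\,dt\leq\bE[\Lambda_k\wedge2C]+\frac{2C\,m(o)}n .
\]
Letting $k\to\infty$ and then $n\to\infty$ gives a contradiction.
\end{proof}

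\section{Convergence in probability on Skorohod space}\label{SEC6}

\subsection{General $Q$-processes}

Assume now that the minimal $Q$-process explodes almost surely. Let $\Phi_{xy}(\alpha)$ be its resolvent matrix, and let $u_\alpha(x)$ be the Laplace transform of its explosion time. Give each visit to $x$ an independent exponential holding time of rate $q_x$, so that a path has a duration $\zeta$. Call $m$ \emph{admissible} if $\bn(\zeta=\infty)=0$ and $\bn(1-e^{-\zeta})<\infty$. In this case put
\[
\eta_\alpha(y):=\bn\Bigl(\int_0^\zeta e^{-\alpha t}1_{\{w(t)=y\}}\,dt\Bigr),\qquad\eta:=\eta_1 .
\]

Fix an initial state $x$, a constant $\gamma\geq0$, and an independent standard exponential variable $\mathbf e$. Run the minimal process from $x$. Then concatenate the paths of an independent excursion process in the order of their labels, and go to a cemetery $\partial$ at label $\mathbf e/\gamma$. By It\^o's synthesis \cite{I72}, the result $X$ is a $Q$-process with resolvent matrix
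\begin{equation}\label{eq:61}
\Phi_{xy}(\alpha)+u_\alpha(x)\frac{\eta_\alpha(y)}{\gamma+\alpha|\eta_\alpha|}.
\end{equation}
It is c\`adl\`ag in $I\cup\{\infty\}\cup\{\partial\}$, the one-point compactification of $I$ together with the isolated point $\partial$, and it spends no time at $\infty$.

Under \eqref{eq:C}, we define the \emph{canonical version} of $X$ as follows. Attach the holding times to the instructions of $S$. Run the first particle from $x$, and use the realization of $m$ on the stacks that it leaves. The noise, which consists of these stacks, $\Xi$ and $\mathbf e$, is the same for all $m$ and $\gamma$.

\begin{theorem}\label{THM61}
Let $m_k$ and $m$ be admissible, and let $X^{(k)}$ and $X$ be the $Q$-processes from $x$ determined by $(m_k,\gamma_k)$ and $(m,\gamma)$. Write $\eta^{(k)}$ for the measure $\eta$ of $m_k$. Assume that $\gamma_k\to\gamma$, that $\nu_k\to\nu$ pointwise, and that $\eta^{(k)}\to\eta$ in $\ell^1(I)$. Then $X^{(k)}\to X$ weakly in the Skorohod topology. If $m_k$ and $m$ satisfy \eqref{eq:C}, then the canonical versions converge in probability in this topology.
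\end{theorem}

\begin{proof}
The Markov property under $\bn$ gives $m(y)=q_y\eta(y)+\eta G(y)$. Since $G(\cdot,y)\leq G(y,y)$, it follows that $m_k\to m$ pointwise.

Consider the canonical versions. Fix $T>0$ and $\varepsilon\in(0,1)$. By \eqref{eq:61},
\[
\bE\int_0^\infty e^{-t}1_{\{X_t\in I\setminus K\}}\,dt=\sum_{y\notin K}\Phi_{xy}(1)+u_1(x)\frac{\eta(I\setminus K)}{\gamma+|\eta|},
\]
and similarly for $X^{(k)}$. We can therefore choose a finite set $K\ni x$ with two properties. First, $(I\setminus K)\cup\{\infty\}$ has diameter at most $\varepsilon$. Second, each of the processes spends at most time $\varepsilon$ in $I\setminus K$ before time $T+2$, with probability at least $1-\varepsilon$. Then choose $u$ so that the excursions of $m$ with label at most $u$ spend more than time $T+2$ in $K$, with probability at least $1-\varepsilon$.

Apply \eqref{eq:51} at the points of a fine partition of $(0,u]$, and recall that $\mathbf e/\gamma_k\to\mathbf e/\gamma$, where $\mathbf e$ is independent of the excursions. With probability tending to one, the two lists of $K$-traces up to label $u$ agree, and the same members of them precede the killing label.

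On the intersection of these events, $X^{(k)}$ and $X$ make the same sequence of visits to $K$, with the same holding times, until they die or pass time $T+1$. After each visit, either both jump directly to $K$, or both spend a positive time outside $K$. Take the piecewise linear time change that matches these visits and the times of death. It moves each point of $[0,T]$ by at most $\varepsilon$, and after it the two paths are within distance $\varepsilon$ on $[0,T]$. By \cite[Chapter~3, Proposition~5.3]{EK}, this proves convergence in probability.

Without \eqref{eq:C}, Lemma~\ref{LM31}(1) still allows us to couple the processes so that their labelled $K$-traces up to label $u$ agree with probability tending to one. The same comparison then gives weak convergence.
\end{proof}

\begin{remark}\label{RM62}
By dominated convergence, the Doob processes given by \eqref{eq:21}, with $\gamma_k=\gamma$, satisfy the convergence hypotheses of Theorem~\ref{THM61}. So they always converge weakly.

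Suppose that $\gamma=0$ and that $\bn$ is infinite. Then the labels can be recovered from $X$, by counting the excursions that hit large finite sets and using the law of large numbers. Thus $X$ determines $\omega$. Moreover, $\omega$ is independent of the holding times and of the first particle. In this case \eqref{eq:C} is necessary and sufficient for the process $X$ itself to be a function of its successors, its holding times and $J(\omega)$.
\end{remark}

\subsection{Birth-death processes}

Let $Q$ be a birth-death matrix on $\bN$ for which $\infty$ is regular or an exit. As in \cite[\S2]{L24b}, let $\mu$ be its speed measure and $(c_j)$ its scale function, with finite limit $c_\infty$. The non-minimal $Q$-process with triple $(\gamma,\beta,\nu)$ has resolvent \eqref{eq:61} with
\[
\eta_\alpha(j)=\sum_i\nu_i\Phi_{ij}(\alpha)+\beta\mu_ju_\alpha(j).
\]
By reversibility, this is the process constructed above from
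\[
m=\nu G+m^0,\qquad m^0(j)=\beta\mu_jq_j .
\]
A triple is defined up to a positive factor, which we fix by requiring $\gamma+|\eta|=1$. For $f$ continuous on $\bN\cup\{\infty\}$, the resolvent at the boundary is then $R_1f(\infty)=\eta(f)$.

\begin{corollary}\label{COR63}
Every non-minimal birth-death process satisfies \eqref{eq:C}. Suppose that the resolvents of such processes $X^{(k)}$ and $X$ satisfy $R^{(k)}_1f(\infty)\to R_1f(\infty)$ for all $f$ continuous on $\bN\cup\{\infty\}$. Then, from every initial state in $\bN$, their canonical versions converge in probability in the Skorohod topology.
\end{corollary}

\begin{proof}
If $\beta>0$, the dual chain visits every large $j$, and
\[
\capa(\{j\})=\frac{m^0(j)}{G(j,j)}=\frac{\beta}{2(c_\infty-c_j)}\longrightarrow\infty .
\]
This proves \eqref{eq:C}. The assumption on the resolvents says that $\eta^{(k)}\to\eta$ pointwise and that $|\eta^{(k)}|\to|\eta|$. So $\eta^{(k)}\to\eta$ in $\ell^1$, and $\gamma_k\to\gamma$. As in Theorem~\ref{THM61}, $m_k\to m$. Since $P$ is tridiagonal, $\nu_k=m_k-m_kP\to\nu$, and Theorem~\ref{THM61} applies.
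\end{proof}

By \cite[Lemma~5.3 and \S6.1]{L24b}, the corollary covers both sequences of triples studied there. The limit need not be a Feller process.

\subsection{Random interlacements}

Let $P$ be the random walk on a connected, locally finite and transient network, and let $m(x)$ be the sum of the conductances at $x$. Then $\nu=0$, the dual chain is the walk itself, $\capa$ is the usual capacity, and $\omega$ is the labelled random interlacement process.

\begin{corollary}\label{COR64}
The random interlacement process is a measurable function of its stacks if and only if the range of the walk almost surely has infinite capacity. In particular:
\begin{itemize}
\item[(1)] This is the case if $\inf_x\capa(\{x\})>0$. Hence it holds for simple random walk on $\bZ^d$, $d\geq3$, and on every transient transitive graph.
\item[(2)] On the rooted $d$-ary tree, $d\geq2$, give conductance $\lambda^{-n}$ to the edges between generations $n$ and $n+1$, where $0<\lambda<d$. Then this is the case if and only if $\lambda\leq1$.
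\end{itemize}
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{THM51}.

(1) We recall the standard argument that every infinite set $B$ then has infinite capacity. Let $\mathcal E$ be the Dirichlet energy, and let $D_0$ be the Hilbert space obtained by completing the finitely supported functions under $\mathcal E$. Suppose that $\capa(B)<\infty$. The equilibrium potentials of finite sets increasing to $B$ are bounded in $D_0$, so their limit $\psi$ belongs to $D_0$ and equals $1$ on $B$. Choose a finitely supported $\psi'$ with $\mathcal E(\psi-\psi')<\varepsilon$. Then $\psi-\psi'$ equals $1$ at some $x\in B$, and Dirichlet's principle gives $\capa(\{x\})<\varepsilon$. This is a contradiction for small $\varepsilon$.

(2) The generation $|Y_n|$ is a walk on $\bN$ with constant positive drift away from $0$. Hence $G(x,x)$ is bounded, and $\capa(\{x\})=m(x)/G(x,x)$ is comparable to $\lambda^{-|x|}$. If $\lambda\leq1$, apply (1). If $\lambda>1$, the capacity of the range is at most a constant times $\sum_n\lambda^{-|Y_n|}$, which is almost surely finite.
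\end{proof}

\begin{remark}
On any such network, $m$ is admissible if the rates satisfy $\sum_xm(x)/q_x<\infty$. With $\gamma=0$, the process $X$ is then the direct analogue of the reflecting birth-death process, and it never jumps from the boundary. On the tree, $\bn$ is infinite, because the ball of radius $n$ has capacity of order $(d/\lambda)^n$. So, by Remark~\ref{RM62}, for $1<\lambda<d$ this chain is a weak limit of Doob processes, and yet it cannot be recovered from the complete record of what it does at every state.
\end{remark}

\end{document}
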